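# GLOBAL CONVERGENCE AND AVERAGING OF A TWO-TIME-SCALE STOCHASTIC APPROXIMATION ALGORITHM WITHOUT STABILITY ASSUMPTIONS

Claude

*Autonomous unpublished manuscript*

This paper has two purposes. The first is to solve the multivariate Robbins–Monro problem with no stability, monotonicity or Lyapunov assumption. We give a two-time-scale algorithm that uses one noisy function value and $O(d)$ operations per step. It converges almost surely, from any starting point, to the zero set of any smooth function that has a zero and stays away from $0$ at infinity. The second purpose is to show that this generality costs nothing asymptotically: at a limit where the Jacobian is invertible, whatever its spectrum, the averaged algorithm is efficient. We also prove that no Robbins–Monro recursion with nonadaptive matrix gains converges for all invertible linear problems, whereas a linear recursion with one more variable does.

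## 1. Introduction

Let $h:\mathbb R^d\to\mathbb R^d$ be an unknown function, which can be measured with noise at points of our choice, and suppose that a zero of $h$ is wanted. The method of Robbins and Monro [19], with matrix gains $G_n$, is

$$\theta_{n+1}=\theta_n+G_nY_{n+1},\tag{1}$$

where $Y_{n+1}$ is a measurement of $h(\theta_n)$. Take scalar gains that decrease slowly enough, and suppose that $\theta_n$ converges to a zero $z$ at which $Q=Dh(z)$ is Hurwitz. Then the average $\overline\theta_n=n^{-1}\sum_{k\le n}\theta_k$ satisfies

$$\sqrt n(\overline\theta_n-z)\xrightarrow{\mathcal D}\mathcal N(0,Q^{-1}\Gamma Q^{-T}),\tag{2}$$

where $\Gamma$ is the covariance of the noise (Ruppert [22], Polyak and Juditsky [18]). This covariance is optimal.

In two-time-scale algorithms (Borkar [2], Konda and Tsitsiklis [12]), two blocks of coordinates receive step sizes of different orders. Mokkadem and Pelletier [14] proved (2) for these algorithms under two structural hypotheses: the iterates converge almost surely, and a diagonal block of $Q$ and its Schur complement are both Hurwitz. Later work covers Markovian noise and functional limits [9, 11], boundedness of the iterates [13], and projections [24]. All of it assumes that the mean dynamics are stable. Mou et al. [15] allow eigenvalues on the imaginary axis in the linear case, but not unstable ones.

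Averaging was introduced so that an optimal algorithm could be run without knowing $h$. The stability hypotheses are a large piece of such knowledge, and for these algorithms they cannot be dropped. With scalar gains, (1) avoids unstable zeros [17] and may settle on a cycle [1]. The conditions of [14] force $(-1)^d\det Q>0$. It is therefore natural to ask whether some other recursion of the same simplicity reaches (2) assuming essentially only that a zero exists.

We show that one does. Let $(\zeta_n)$ be independent and uniform on $\{-1,1\}^d$, and set

$$s(\mu)=\frac{|\mu|^2}{1+|\mu|^2},\qquad v(\mu)=\frac{\mu}{(1+|\mu|^2)^2}.$$

With measurement errors $(\xi_n)$, the algorithm is

$$Y_{n+1}=h(\theta_n+c_n\zeta_{n+1})+\xi_{n+1},\tag{3}$$

$$\mu_{n+1}=\mu_n+\gamma_n(Y_{n+1}-\mu_n),\tag{4}$$

$$\theta_{n+1}=\theta_n-\beta_n\Big[\frac{\langle Y_{n+1},v(\mu_n)\rangle}{c_n}\,\zeta_{n+1}+s(\mu_n)^2\theta_n\Big]+\sqrt{\beta_n}\,s(\mu_n)\zeta_{n+1}.\tag{5}$$

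The sequences $c_n,\gamma_n,\beta_n$ are powers of $n$ that depend neither on $h$ nor on $d$. The fast variable $\mu_n$ tracks the residual $h(\theta_n)$. The slow variable decreases $|h|^2$ on average, and explores at a temperature that vanishes with the residual.

Our first result (Theorem 1) is that $\theta_n$ converges almost surely to the zero set of $h$. The zeros may be unstable, degenerate or nonisolated, and $|h|$ may have any number of positive local minima. Our second result (Theorem 2) is that (2) holds conditionally on convergence to any zero at which $Q$ is invertible. Finally, we show that the fast variable is needed: no recursion (1) with nonadaptive gains converges for both $Q$ and $-Q$ (Theorem 3). For linear $h$, adding this variable is enough, even if the algorithm must remain linear (Theorem 4).

The closest earlier work is that of Ruppert [21]. He removed the usual sign condition by a stochastic Newton–Raphson method that decreases $|h|^2$ and converges at rate $\sqrt n$. Zap stochastic approximation [3] is in the same spirit. Both work with a $d\times d$ Jacobian estimate, and neither has a means of leaving a positive local minimum of $|h|$. Simulated annealing [6] does leave such minima, but it converges only in probability and at a logarithmic rate [16].

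Several ingredients of (3)–(5) are borrowed. A fast estimate of the residual inside a least-squares gradient is the device of gradient temporal-difference learning [26]. The one-measurement perturbation is due to Spall [25]. Temperatures that depend on the objective value were studied by Wojtowytsch [27, 28] and by Engquist, Ren and Yang [4, 5]. Those papers rely on nondegeneracy or Łojasiewicz-type conditions at the minimizers, and on exact function values or on noise that vanishes there.

The main new step is the proof of Theorem 1. A Lyapunov function is not assumed, but *constructed* for every $h$, as the Green potential of a degenerate diffusion. We prove that this potential is smooth across the zero set, however irregular that set is. To our knowledge, Theorems 1 and 2 are the first to give almost sure global convergence together with efficiency in this generality. They are asymptotic statements. We give no bound on the duration of the search, and in the worst case no bound polynomial in $d$ can be expected (compare [10]).

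Section 2 treats global convergence, Section 3 averaging, and Section 4 linear algorithms. The moment computations are in the Appendix.

## 2. Global convergence of the two-time-scale algorithm

### 2.1. Assumptions and notation

Set $Z=h^{-1}(0)$ and $\Omega=\mathbb R^d\setminus Z$. The initial values $\theta_1,\mu_1$ are arbitrary and nonrandom. The sequences $(\zeta_n)$ and $(\xi_n)$ are adapted to a filtration $(\mathcal F_n)$, and $\zeta_{n+1}$ is independent of $\mathcal F_n$. We write $\mathbb E_n=\mathbb E(\cdot\mid\mathcal F_n)$ and

$$\|X\|_p=(\mathbb E|X|^p)^{1/p},\qquad [X]_n=(\mathbb E_n|X|^4)^{1/4}.$$

The letter $C$ and the symbol $O(\cdot)$ involve nonrandom constants. The class $C^{2,1/2}_{\rm loc}$ consists of the $C^2$ functions whose second derivatives are locally Hölder of order $1/2$.

We assume the following.

(A1) $h$ is differentiable, and $Dh$ is bounded and Lipschitz.

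(A2) $Z\ne\emptyset$ and $\liminf_{|\theta|\to\infty}|h(\theta)|>0$.

(A3) $c_n=n^{-\kappa}$, $\gamma_n=n^{-a}$ and $\beta_n=n^{-b}$, with $\frac12<2\kappa<a<1$ and $\frac{5+a}6<b<1$.

(A4) $\mathbb E(\xi_{n+1}\mid\mathcal F_n,\zeta_{n+1})=0$ and $[\xi_{n+1}]_n\le C(1+|\theta_n|)$.

*Comments on the assumptions.*

1. Assumption (A2) says only that there is a zero to find and that there is none at infinity. It holds for every invertible affine map. By Brouwer's theorem, it also holds for $h(\theta)=T(\theta)-\theta$ with $T$ bounded and continuous.

2. The conditions at infinity are immaterial if a bounded search region is known. Let $h_0$ have a Lipschitz derivative on $[-R,R]^d$, with a zero inside this cube and none on its boundary. Then $h(\theta)=h_0(R\tanh\theta^{(1)},\dots,R\tanh\theta^{(d)})$ satisfies (A1) and (A2). Efficiency carries over to the original coordinates by the delta method.

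3. One may take $\kappa=0.28$, $a=0.6$ and $b=0.95$. With $\tau=1-b$, (A3) implies
$$\tau<\tfrac1{12},\qquad \tfrac12-\kappa>3\tau,\qquad b-a>5\tau,\qquad b-\tfrac a2>\tfrac12.\tag{6}$$
Note that $\sum\beta_nn^{-x}<\infty$ if and only if $x>\tau$.

### 2.2. Main result

**THEOREM 1** (Global almost sure convergence). *Let $(\theta_n,\mu_n)$ be defined by (3)–(5). Under (A1)–(A4), almost surely,*

$$\operatorname{dist}(\theta_n,Z)\to0,\qquad \mu_n\to0,\qquad \theta_{n+1}-\theta_n\to0.$$

*In particular, if $Z$ is finite, then $\theta_n$ converges almost surely to a zero of $h$.*

The proof does not use that there are as many equations as unknowns. Theorem 1 therefore also holds for $h:\mathbb R^d\to\mathbb R^{d'}$, with $\mu_n\in\mathbb R^{d'}$.

### 2.3. Proof of Theorem 1

Write

$$D_{n+1}=\theta_{n+1}-\theta_n=\sqrt{\beta_n}\,s(\mu_n)\zeta_{n+1}+P_{n+1}.$$

We have $h(\theta+c\zeta)=h(\theta)+cDh(\theta)\zeta+O(c^2)$, and $\zeta_{n+1}$ is centered with covariance $I$. Hence

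$$\begin{aligned}\mathbb E_nY_{n+1}&=h(\theta_n)+O(c_n^2),\\ \mathbb E_nP_{n+1}&=-\beta_n\big\{Dh(\theta_n)^Tv(\mu_n)+s(\mu_n)^2\theta_n+O(c_n|v(\mu_n)|)\big\},\end{aligned}\tag{7}$$

and

$$[Y_{n+1}]_n\le C(1+|\theta_n|),\qquad [P_{n+1}-\mathbb E_nP_{n+1}]_n\le C\beta_nc_n^{-1}|v(\mu_n)|(1+|\theta_n|).\tag{8}$$

This leads to the operators

$$L_\mu f(\theta)=\tfrac12s(\mu)^2\Delta f(\theta)-\big\langle Dh(\theta)^Tv(\mu)+s(\mu)^2\theta,\nabla f(\theta)\big\rangle,\qquad Lf(\theta)=L_{h(\theta)}f(\theta).$$

The coefficients of $L$ vanish on $Z$. On $\Omega$, set

$$\Phi(\theta)=\frac1{|h(\theta)|^2}-|\theta|^2,\qquad w=e^\Phi.$$

Since $\nabla\Phi=-2|h|^{-4}Dh^Th-2\theta$, we have on $\Omega$

$$Lf=\frac{s(h)^2}2\big(\Delta f+\langle\nabla\Phi,\nabla f\rangle\big)=\frac{s(h)^2}{2w}\operatorname{div}(w\nabla f).\tag{9}$$

The functions $s$ and $v$ were chosen to obtain (9). The weight $w$ blows up at $Z$ so fast that a single zero has positive capacity, in any dimension.

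The next two lemmas, proved in Sections A.2 and A.3, show that $L$ governs the algorithm up to summable errors.

**LEMMA 1** (A priori bounds). *There is $r>2\tau$ such that*

$$\|\theta_n\|_4=O(n^\tau),\qquad \|P_{n+1}\|_4=O(\sqrt{\beta_n}\,n^{-3\tau/2}),\qquad \|\mu_n-h(\theta_n)\|_2=O(n^{-r}).$$

*In particular, $\|D_{n+1}\|_4=O(\sqrt{\beta_n})$.*

**LEMMA 2** (Test functions). *Let $F\ge0$ be of class $C^2$, with $\nabla F$ and $D^2F$ bounded and $D^2F$ uniformly Hölder of order $1/2$. Almost surely on the event $\{\sum\beta_n(LF(\theta_n))^+<\infty\}$, the sequence $F(\theta_n)$ has a finite limit and $\sum\beta_n|LF(\theta_n)|<\infty$.*

The heart of the proof is the following proposition.

**PROPOSITION 1** (Existence of Lyapunov functions). *Assume (A1) and (A2). For every nonnegative $g\in C_c^\infty(\Omega)$, there is a nonnegative $u\in C^{2,1/2}_{\rm loc}(\mathbb R^d)$ such that $Lu=-g$ on $\mathbb R^d$.*

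We first deduce Theorem 1, and then prove Proposition 1.

#### 2.3.1. Body of the proof

Choose $R_0$ such that $\inf_{|\theta|\ge R_0}|h(\theta)|>0$. Let $V\ge0$ be smooth, with $V=0$ for $|\theta|\le R_0$ and $V(\theta)=|\theta|$ for $|\theta|\ge R_0+1$. Since $Dh$ and $v$ are bounded,

$$LV(\theta)\le C-s(h(\theta))^2|\theta|\longrightarrow-\infty\qquad\text{as }|\theta|\to\infty.$$

On the event $\{|\theta_n|\to\infty\}$, we have $LV(\theta_n)\le0$ for large $n$, so Lemma 2 would give a finite limit for $V(\theta_n)$. Therefore

$$\liminf|\theta_n|<\infty\qquad\text{a.s.}\tag{10}$$

Fix $\varepsilon>0$ and set $K_\varepsilon=\{\theta:\operatorname{dist}(\theta,Z)\ge\varepsilon\}$. The points of $K_\varepsilon\cup\{|\theta|\ge R_0\}$ at which $LV\ge-1$ form a compact subset of $\Omega$. Choose a nonnegative $g\in C_c^\infty(\Omega)$ with $g\ge LV+1$ on this subset. Let $u$ be given by Proposition 1, and put $U=V+u$. Then $U\ge0$, $U\to\infty$ at infinity, and

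$$LU\le-\mathbf 1_{K_\varepsilon}\qquad\text{on }\mathbb R^d.$$

For each integer $R\ge1$, let $\psi_R$ be smooth, concave and nondecreasing, equal to the identity on $[0,R]$ and constant on $[2R,\infty)$. The function $F_R=\psi_R\circ U$ is constant outside a compact set, so Lemma 2 applies to it. By concavity,

$$LF_R\le\psi_R'(U)\,LU\le-\psi_R'(U)\mathbf 1_{K_\varepsilon}\le0.$$

Hence, almost surely and for all $R$, $F_R(\theta_n)$ converges and

$$\sum\beta_n\psi_R'(U(\theta_n))\mathbf 1_{K_\varepsilon}(\theta_n)<\infty.$$

By (10), $\liminf U(\theta_n)<R$ for some random $R$. The limit of $F_R(\theta_n)$ is then less than $R$, so $U(\theta_n)<R$ for all large $n$. Thus $(\theta_n)$ is a.s. bounded, and

$$\sum\beta_n\mathbf 1_{K_\varepsilon}(\theta_n)<\infty\qquad\text{a.s.}\tag{11}$$

Now let $\varphi$ be smooth with values in $[0,1]$, equal to $0$ outside $K_\varepsilon$ and to $1$ on $K_{2\varepsilon}$. It is constant outside a compact set, and $|L\varphi|\le C\mathbf 1_{K_\varepsilon}$. By (11) and Lemma 2, $\varphi(\theta_n)$ converges a.s. Since $\sum\beta_n=\infty$, (11) also shows that $\theta_n\notin K_\varepsilon$ infinitely often, so the limit is $0$. Thus $\theta_n\notin K_{2\varepsilon}$ for large $n$. Letting $\varepsilon\to0$ along a sequence gives $\operatorname{dist}(\theta_n,Z)\to0$ a.s.

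By (7), it follows that $\mathbb E_nY_{n+1}\to0$. The martingale $\sum\gamma_n(Y_{n+1}-\mathbb E_nY_{n+1})$ converges a.s., by (8), the boundedness of $(\theta_n)$ and $\sum\gamma_n^2<\infty$. Summation by parts in (4) then gives $\mu_n\to0$ a.s. Finally, $\sum\mathbb E|D_{n+1}|^4\le C\sum\beta_n^2<\infty$, so $D_{n+1}\to0$ a.s. $\square$

#### 2.3.2. Proof of Proposition 1

Set $\mathcal E(f)=\int_\Omega|\nabla f|^2w$ and $G=2gw/s(h)^2$. The function $G$ is nonnegative and Lipschitz, with compact support in $\Omega$. By (9), on $\Omega$ we must solve $\operatorname{div}(w\nabla u)=-G$.

*Step 1: an energy inequality.* Fix $z\in Z$, and let $B$ be the ball with center $z$ and radius $R$. A function $f\in C_c^\infty(\Omega)$ vanishes at $z$. Integrating along the rays from $z$ gives

$$\int_B|f|\le\frac{R^d}d\int_B\frac{|\nabla f(x)|}{|x-z|^{d-1}}\,dx\le\frac{R^d}d\,\mathcal E(f)^{1/2}\Big(\int_{B\cap\Omega}\frac{dx}{|x-z|^{2d-2}w(x)}\Big)^{1/2}.$$

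The last integral is finite. Indeed, $|h(x)|\le C|x-z|$, so $w(x)\ge\exp(C^{-2}|x-z|^{-2}-|x|^2)$. Moreover, $w$ is bounded below on $B\cap\Omega$. With Poincaré's inequality we obtain

$$\|f\|_{H^1(B)}\le C_R\,\mathcal E(f)^{1/2},\qquad f\in C_c^\infty(\Omega).\tag{12}$$

*Step 2: a weak solution.* Let $\Omega_k=\{x:|x|<k,\ \operatorname{dist}(x,Z)>1/k\}$. On this set, $w$ is bounded above and away from zero. By the Lax–Milgram theorem, there is $u_k\in H_0^1(\Omega_k)$ such that

$$\int w\langle\nabla u_k,\nabla f\rangle=\int Gf\qquad\text{for all }f\in H_0^1(\Omega_k).$$

Extend $u_k$ by zero; by density it satisfies (12). Taking for $f$ the negative part of $u_k$ shows that $u_k\ge0$. Taking $f=u_k$ gives $\mathcal E(u_k)=\int Gu_k\le C\mathcal E(u_k)^{1/2}$, with $C$ independent of $k$. Thus $\mathcal E(u_k)$ is bounded.

By (12), a subsequence converges weakly in $H^1$ of every ball to a function $u\ge0$. This limit satisfies

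$$\mathcal E(u)<\infty,\qquad \nabla u=0\ \text{ a.e. on }Z,\qquad \operatorname{div}(w\nabla u)=-G\ \text{ weakly in }\Omega.$$

The function $\nabla\Phi$ is locally Lipschitz in $\Omega$. Interior elliptic regularity ([7], Chapters 6 and 8) therefore gives $u\in C^{2,1/2}_{\rm loc}(\Omega)$, and $Lu=-g$ in $\Omega$.

*Step 3: decay of the derivatives near $Z$.* Let $x\in\Omega$, $m=|h(x)|$ and $\rho=m^3$. Suppose that $m\le m_0$, where $m_0$ is a small constant. Then $x$ lies in a fixed bounded set, by (A2). On the ball $B(x,2\rho)$, we have $m/2\le|h|\le2m$ and $g=0$. On the same ball,

$$w\ge C^{-1}e^{1/(4m^2)},\qquad|\nabla\Phi|\le Cm^{-3},\qquad\operatorname{Lip}(\nabla\Phi)\le Cm^{-4}.$$

Let $\tilde u(y)$ be $u(x+\rho y)$ minus its mean over $B(0,2)$. It solves

$$\Delta\tilde u+\langle\rho\nabla\Phi(x+\rho y),\nabla\tilde u\rangle=0\qquad\text{in }B(0,2).$$

The coefficient of this equation is bounded and Lipschitz, uniformly in $x$. For such equations, the $C^{2,1/2}$ norm of a solution on $B(0,1)$ is at most a constant times its $L^2$ norm on $B(0,2)$ ([7], Theorem 8.17 and Corollary 6.3). By Poincaré's inequality,

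$$\|\tilde u\|_{C^{2,1/2}(B(0,1))}\le C\rho^{1-d/2}\|\nabla u\|_{L^2(B(x,2\rho))}\le C\rho^{1-d/2}e^{-1/(8m^2)}\mathcal E(u)^{1/2}.$$

The exponential absorbs all the powers of $m$ that appear when the scaling is undone. Therefore

$$|\nabla u|+|D^2u|+(\text{Hölder-}\tfrac12\text{ seminorm of }D^2u)\le C|h(x)|^3\qquad\text{on }B(x,|h(x)|^3).\tag{13}$$

*Step 4: extension across $Z$.* Define $p=\nabla u$ on $\Omega$ and $p=0$ on $Z$. By (13), $|p(x)|\le C|x-z|^3$ near each $z\in Z$. So $p$ is differentiable at the points of $Z$, with derivative $0$.

Let $|h(y)|\le|h(x)|\le m_0$ with $x\in\Omega$. If $|x-y|<|h(x)|^3$, then (13) gives $|Dp(x)-Dp(y)|\le C|x-y|^{1/2}$. Otherwise,

$$|Dp(x)|+|Dp(y)|\le C|h(x)|^3\le C|x-y|\le C|x-y|^{1/2},$$

because $x$ and $y$ lie in a bounded set. Hence $Dp$ is locally Hölder of order $1/2$ on all of $\mathbb R^d$.

By Step 2, $p$ is the weak gradient of $u$ on $\mathbb R^d$. So $u$ has a version in $C^{2,1/2}_{\rm loc}(\mathbb R^d)$. On $Z$, both $Lu$ and $g$ vanish. $\square$

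## 3. Averaging without the Hurwitz condition

### 3.1. Asymptotic efficiency

Following [14, 18], we call an algorithm asymptotically efficient at $z$ if it satisfies (2). In the notation of [14], Theorem 2, the block inversion formula gives $DP=Q^{-1}$, so the covariance in (2) is the one obtained there.

This covariance remains the right benchmark when $Q$ is not Hurwitz. Suppose that $h(x)=Q(x-z)$, that $Q$ is known, and that the errors are independent and $\mathcal N(0,\Gamma)$. A measurement at any point $x$ is then equivalent to an observation of $-Qz+\xi$. Whatever the design, the information bound for $z$ is $Q^{-1}\Gamma Q^{-T}/n$.

### 3.2. Weak convergence rate of the averaged algorithm

For $z\in Z$, let $\mathcal C_z=\{\theta_n\to z\}$. We need one more assumption at the zero considered.

(A5) There is a nonrandom matrix $\Gamma$ such that $\mathbb E_n(\xi_{n+1}\xi_{n+1}^T)\to\Gamma$ a.s. on $\mathcal C_z$.

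**THEOREM 2** (Efficiency of the averaged algorithm). *Assume (A1)–(A4). Let $z$ be a zero at which $Q=Dh(z)$ is invertible and (A5) holds, and suppose that $\mathbb P(\mathcal C_z)>0$. Then, under $\mathbb P(\cdot\mid\mathcal C_z)$, we have $\theta_n-z=O_P(\sqrt{\beta_n})$, $\mu_n=O_P(\sqrt{\gamma_n})$, and*

$$\sqrt n(\overline\theta_n-z)=-\frac{Q^{-1}}{\sqrt n}\sum_{k=1}^n\xi_{k+1}+o_P(1)\xrightarrow{\mathcal D}\mathcal N(0,Q^{-1}\Gamma Q^{-T}).$$

If $Dh$ is invertible at every zero, then $Z$ is finite, and by Theorem 1 the events $\mathcal C_z$ partition the probability space up to a null set. The algorithm then finds a zero with probability one, and estimates the zero it has found efficiently. If $h$ has a single zero, with invertible Jacobian, then (2) holds without conditioning.

### 3.3. Proof of Theorem 2

Near $z$, the algorithm is a perturbation of a linear two-time-scale system whose reduced matrix is $-Q^TQ$. This matrix is Hurwitz for every invertible $Q$. The next lemma, proved in Section A.4, shows that the probing and exploration noises do not affect the average. We state it in a form that will also serve in Section 4.

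**LEMMA 3** (Local expansion). *Assume (A3), and let $Q$ be invertible and $K>0$. There is $\delta\in(0,1]$, depending only on $Q$ and $K$, with the following property.*

*Let $(e_n,\mu_n)$ be adapted, $N\ge2$ an integer, and $\sigma\ge N$ a stopping time, possibly infinite. Set $X_n=|e_n|+|\mu_n|$ and $\rho_n=\min(X_n^2,\delta X_n)$, and assume that $\|X_N\|_4<\infty$. Suppose that, for $N\le n<\sigma$,*

$$e_{n+1}=e_n-\beta_n(Q^T\mu_n+S_n)+M_{n+1},\qquad \mu_{n+1}=\mu_n+\gamma_n(Qe_n-\mu_n+R_n+\eta_{n+1}),$$

*where $S_n,R_n$ are $\mathcal F_n$-measurable, $\mathbb E_nM_{n+1}=\mathbb E_n\eta_{n+1}=0$, and*

$$\begin{gathered}|S_n|+|R_n|\le K(\rho_n+c_n^2),\qquad[\eta_{n+1}]_n\le K(1+X_n/c_n),\\ [M_{n+1}]_n\le K\beta_n(c_n+X_n/c_n)+K\sqrt{\beta_n}\,\rho_n.\end{gathered}\tag{14}$$

*Then $\|X_n\mathbf 1_{\sigma>n}\|_4=O(\sqrt{\gamma_n})$, $\|e_n\mathbf 1_{\sigma>n}\|_2=O(\sqrt{\beta_n})$, and*

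$$\mathbf 1_{\sigma=\infty}\,\frac1{\sqrt n}\sum_{k=N}^n(e_k+Q^{-1}\eta_{k+1})\to0\qquad\text{in probability}.$$

Set $e_n=\theta_n-z$, $\eta_{n+1}=Y_{n+1}-\mathbb E_nY_{n+1}$ and $M_{n+1}=D_{n+1}-\mathbb E_nD_{n+1}$. Define $S_n$ and $R_n$ by the two recursions of Lemma 3. We have

$$|v(\mu)|\le|\mu|,\qquad|v(\mu)-\mu|\le2|\mu|^3,\qquad s(\mu)\le|\mu|^2.$$

On $\{X_n\le1\}$, (7) and (8) therefore give

$$|S_n|+|R_n|\le C(X_n^2+c_n^2),\qquad[\eta_{n+1}]_n\le C,\qquad[M_{n+1}]_n\le C\beta_nX_n/c_n+C\sqrt{\beta_n}X_n^2.$$

Take $K=C$, let $\delta$ be given by Lemma 3, and set $\sigma_N=\inf\{n\ge N:X_n>\delta\}$. For $N\le n<\sigma_N$ we have $\rho_n=X_n^2$, so (14) holds. The events $\{\sigma_N=\infty\}$ increase with $N$. Since $\mu_n\to0$ by Theorem 1, their union contains $\mathcal C_z$ up to a null set. Lemma 3 thus gives the rates of $\theta_n$ and $\mu_n$, and, on $\mathcal C_z$,

$$\sqrt n(\overline\theta_n-z)=-\frac{Q^{-1}}{\sqrt n}\sum_{k=1}^n\eta_{k+1}+o_P(1).$$

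The differences $\eta_{k+1}-\xi_{k+1}$ are martingale differences bounded by $Cc_k$. So $\eta$ may be replaced by $\xi$.

It remains to prove the conditional limit law. Choose $\varepsilon>0$ such that $z$ is the only zero in $B(z,2\varepsilon)$, and let $J_k=\mathbf 1\{|\theta_k-z|\le\varepsilon\}$. By Theorem 1, $J_k\to\mathbf 1_{\mathcal C_z}$ a.s. The martingale differences $J_k\xi_{k+1}$ have bounded conditional fourth moments, and their conditional covariances converge a.s. to $\mathbf 1_{\mathcal C_z}\Gamma$. By the martingale central limit theorem ([8], Theorem 3.2 and Corollary 3.1), $n^{-1/2}\sum_{k\le n}J_k\xi_{k+1}$ converges stably to $\mathbf 1_{\mathcal C_z}W$, where $W\sim\mathcal N(0,\Gamma)$ is independent of the algorithm. Stability allows us to condition on $\mathcal C_z$, and on this event $J_k=1$ for large $k$. $\square$

## 4. Linear algorithms

### 4.1. The fast variable cannot be dispensed with

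The class (1) contains the algorithms of [14, 18], as well as gains that oscillate, change sign or are drawn at random. None of its nonadaptive members solves all invertible linear problems.

**THEOREM 3** (Failure of the Robbins–Monro scheme). *Let $Q$ be invertible, and let the $\xi_n$ be independent and $\mathcal N(0,\Gamma)$, with $\Gamma$ positive definite. Fix $\theta_1$, and let $(G_n)$ be any sequence of random matrices independent of $(\xi_n)$. Then there are $z\in\mathbb R^d$ and a choice of sign for which the recursion*

$$\theta_{n+1}=\theta_n+G_n\{\pm Q(\theta_n-z)+\xi_{n+1}\}$$

*does not converge almost surely to $z$.*

**Proof.** Suppose that it converges for all $z$ and both signs. Draw $z$ from $\mathcal N(\theta_1,I)$, independently of everything else. By Fubini's theorem, we may fix a realization of the gains for which both recursions converge a.s. The errors $\theta_n-z$ are then centered Gaussian vectors, so their covariances $V_n^\pm$ tend to $0$. These satisfy $V_1^\pm=I$ and

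$$V_{n+1}^\pm=(I\pm G_nQ)V_n^\pm(I\pm G_nQ)^T+G_n\Gamma G_n^T.$$

If $G_n^Tx=0$, then $(I\pm G_nQ)^Tx=x$. By induction, every $V_n^\pm$ is therefore positive definite. Also $G_n\to0$, because $G_n\Gamma G_n^T\le V_{n+1}^+$.

For $V$ positive definite and $W$ positive semidefinite, $\det(V+W)\ge\det V\,(1+\operatorname{tr}W/\|V\|)$. For large $n$ and some $k>0$, this gives

$$\det V_{n+1}^\pm\ge\det(I\pm G_nQ)^2\,\det V_n^\pm\,\Big(1+\frac{k\|G_n\|^2}{\|V_n^\pm\|}\Big).$$

Moreover, $\det(I+G_nQ)\det(I-G_nQ)=\det(I-(G_nQ)^2)\ge1-C\|G_n\|^2$. Hence $\pi_n=\det V_n^+\det V_n^-$ satisfies

$$\pi_{n+1}\ge\pi_n\,(1-C\|G_n\|^2)^2\Big(1+\frac{k\|G_n\|^2}{\|V_n^+\|}\Big)\ge\pi_n$$

for large $n$, since $G_n\to0$ and $V_n^+\to0$. A positive and eventually nondecreasing sequence cannot tend to $0$. $\square$

### 4.2. A linear algorithm for all invertible matrices

Let $U_n=\zeta_n\zeta_n'^{\,T}$, where $\zeta_n'$ is an independent copy of $\zeta_n$. Then $\mathbb EU_n=0$ and $\mathbb E(U_nQU_n)=Q^T$ for every $Q$. Consider

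$$\begin{aligned}Y_{n+1}&=h(\theta_n+c_n^{-1}U_{n+1}\mu_n)+\xi_{n+1},\\ \mu_{n+1}&=\mu_n+\gamma_n(Y_{n+1}-\mu_n),\\ \theta_{n+1}&=\theta_n-\beta_nc_nU_{n+1}Y_{n+1}.\end{aligned}\tag{15}$$

This algorithm is linear in the measurements, and its coefficients do not depend on them. Oscillating gains are used in a related way in control theory, to handle unknown control directions [23].

**THEOREM 4** (Averaging for all invertible linear problems). *Let $h(\theta)=Q(\theta-z)$ with $Q$ invertible. Assume (A3), (A4) with $U_{n+1}$ in place of $\zeta_{n+1}$, and (A5). Then the algorithm (15) converges a.s. to $z$, and its average satisfies (2).*

**Proof.** Set $e_n=\theta_n-z$. We have

$$\mathbb E_nY_{n+1}=Qe_n,\qquad c_n\mathbb E_n(U_{n+1}Y_{n+1})=Q^T\mu_n,\qquad[Y_{n+1}]_n\le C(1+X_n/c_n).$$

Lemma 3 therefore applies with $S_n=R_n=0$, $N=2$ and $\sigma=\infty$. It gives $\sum\mathbb EX_n^4\le C\sum\gamma_n^2<\infty$, so $\theta_n\to z$ a.s. The martingale differences $\eta_{n+1}-\xi_{n+1}=c_n^{-1}QU_{n+1}\mu_n$ have $L^2$ norm $O(\sqrt{\gamma_n}/c_n)=o(1)$. We conclude as in Section 3.3. $\square$

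## APPENDIX

### A.1. Two technical lemmas

**LEMMA 4.** *If $X$ is $\mathcal F_n$-measurable and $\mathbb E_nD=0$, then $\|X+D\|_4^2\le\|X\|_4^2+4\|D\|_4^2$.*

**Proof.** In the expansion of $\mathbb E|X+D|^4$, the term linear in $D$ vanishes. Since $4|X||D|^3\le2|X|^2|D|^2+2|D|^4$, the remaining terms are at most $\mathbb E(|X|^4+8|X|^2|D|^2+3|D|^4)$. The Cauchy–Schwarz inequality completes the proof. $\square$

**LEMMA 5** (Chung's lemma). *Let $0<p<1$, $q\ge0$ and $\ell>0$. If $0\le x_{n+1}\le(1-\ell n^{-p})x_n+Cn^{-p-q}$ for large $n$, then $x_n=O(n^{-q})$.*

**Proof.** Since $1/n=o(n^{-p})$, the bound $x_n\le\Lambda n^{-q}$ passes from $n$ to $n+1$ when $\Lambda$ and $n$ are large. $\square$

We also use, without further mention, the convexity inequality $((1-t)x+ty)^2\le(1-t)x^2+ty^2$ for $t\in[0,1]$.

### A.2. Proof of Lemma 1

Let $q_n=(1+\|\theta_n\|_4^2)^{1/2}$. By (7), $|\mathbb E_n\theta_{n+1}|\le|\theta_n|+C\beta_n$. By (8),

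$$\|\theta_{n+1}-\mathbb E_n\theta_{n+1}\|_4\le C\sqrt{\beta_n}+C\beta_nc_n^{-1}q_n.$$

Lemma 4 gives $q_{n+1}\le(1+C\beta_n^2c_n^{-2})(q_n+C\beta_n)$. By (6), $\sum\beta_n^2c_n^{-2}<\infty$, so $q_n=O(\sum_{k\le n}\beta_k)=O(n^\tau)$. It follows that $\|P_{n+1}\|_4=O(\beta_nn^{\kappa+\tau})$. This is the bound claimed, because

$$\frac b2-\kappa-\tau=\frac12-\kappa-\frac{3\tau}2>\frac{3\tau}2.$$

Now set $\nu_n=\mu_n-h(\theta_n)$, so that

$$\nu_{n+1}=(1-\gamma_n)\nu_n+\gamma_n(Y_{n+1}-h(\theta_n))-(h(\theta_{n+1})-h(\theta_n)).$$

We have $\mathbb E_nh(\theta_{n+1})-h(\theta_n)=Dh(\theta_n)\mathbb E_nP_{n+1}+O(\mathbb E_n|D_{n+1}|^2)$, and the $L^2$ norm of this quantity is $O(\beta_nn^\tau)$. Hence

$$\|\mathbb E_n\nu_{n+1}\|_2\le(1-\gamma_n)\|\nu_n\|_2+C(\gamma_nc_n^2+\beta_nn^\tau),$$

$$\|\nu_{n+1}-\mathbb E_n\nu_{n+1}\|_2\le C(\gamma_nn^\tau+\sqrt{\beta_n}).$$

Therefore

$$\|\nu_{n+1}\|_2^2\le(1-\gamma_n)\|\nu_n\|_2^2+C\gamma_n\big(n^{-4\kappa}+n^{-2(b-a-\tau)}+n^{-(a-2\tau)}+n^{-(b-a)}\big).$$

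By (6), each of the four exponents exceeds $4\tau$. Lemma 5 concludes the proof. $\square$

### A.3. Proof of Lemma 2

Taylor's formula, (7) and $\mathbb E(\zeta_{n+1}\zeta_{n+1}^T)=I$ give

$$\big|\mathbb E_nF(\theta_{n+1})-F(\theta_n)-\beta_nL_{\mu_n}F(\theta_n)\big|\le C\beta_nc_n+C\,\mathbb E_n\big(\sqrt{\beta_n}|P_{n+1}|+|P_{n+1}|^2+|D_{n+1}|^{5/2}\big).$$

The functions $v$ and $s^2$ are Lipschitz, so

$$|L_{\mu_n}F(\theta_n)-LF(\theta_n)|\le C|\mu_n-h(\theta_n)|(1+|\theta_n|).$$

By Lemma 1, we obtain $\mathbb E_nF(\theta_{n+1})=F(\theta_n)+\beta_nLF(\theta_n)+\epsilon_n$, with

$$\mathbb E|\epsilon_n|\le C\beta_n\big(n^{-\kappa}+n^{-3\tau/2}+n^{-b/4}+n^{-(r-\tau)}\big).$$

All four exponents exceed $\tau$, so $\sum|\epsilon_n|<\infty$ a.s.

The theorem of Robbins and Siegmund [20] states that if $F_n,A_n,B_n\ge0$ are adapted and $\mathbb E_nF_{n+1}\le F_n+A_n-B_n$, then, a.s. on $\{\sum A_n<\infty\}$, $F_n$ has a finite limit and $\sum B_n<\infty$. We apply it with $A_n=\beta_n(LF(\theta_n))^++|\epsilon_n|$ and $B_n=\beta_n(LF(\theta_n))^-$. $\square$

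### A.4. Proof of Lemma 3

All norms below are taken with an indicator: $\mathbf 1_{\sigma>n}$ for $e_n,\mu_n,y_n,T_n,M_{n+1},\eta_{n+1}$. Since $\mathbf 1_{\sigma>n+1}\le\mathbf 1_{\sigma>n}$, and the latter is $\mathcal F_n$-measurable, the recursions yield inequalities between these norms. The $L^4$ norms are finite by induction.

*Elimination of the fast variable.* In the spirit of [12, 14], set

$$H=Q^TQ,\qquad\lambda_n=\beta_{n-1}/\gamma_{n-1},\qquad y_n=e_n-\lambda_nQ^T\mu_n.$$

For $N\le n<\sigma$, substitution gives

$$y_{n+1}=(I-\beta_nH)y_n-\beta_n(T_n+Q^T\eta_{n+1})+M_{n+1},\tag{16}$$

where

$$T_n=S_n+Q^TR_n+\lambda_nHQ^T\mu_n-\beta_n^{-1}(\lambda_n-\lambda_{n+1})Q^T\mu_n.$$

Since $\lambda_n-\lambda_{n+1}=O(\lambda_n/n)$, we have

$$|T_n|\le C(\rho_n+c_n^2+\lambda_nX_n),\qquad X_n\le C(|y_n|+|\mu_n|).\tag{17}$$

Let $\ell>0$ be the smallest eigenvalue of $H$. For large $n$, $\|I-\beta_nH\|\le1-\ell\beta_n$.

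*Fourth moments.* Set $A_n=\|y_n\|_4^2$ and $B_n=\|\mu_n\|_4^2$. We use Lemma 4, the bound $\rho_n\le\delta X_n$, and the relations $\lambda_n\to0$, $\gamma_n/c_n^2\to0$ and $c_n^4\le\beta_n\le\gamma_n$. They give a constant $C_1$, depending only on $Q$ and $K$, such that for large $n$

$$A_{n+1}\le(1-\ell\beta_n)A_n+C_1\beta_n\big(\delta^2(A_n+B_n)+\beta_n\big),$$

$$B_{n+1}\le(1-\gamma_n)B_n+C_1\gamma_n\big(A_n+\delta^2B_n+\gamma_n\big).$$

Choose $\delta$ with $C_1\delta^2\le1/4$ and $C_1\delta^2(1+4C_1)\le\ell/2$. Let $\Lambda\ge\max(1,4C_1/\ell)$. If $A_n\le\Lambda\gamma_n$ and $B_n\le4C_1\Lambda\gamma_n$, then

$$A_{n+1}\le\Lambda\gamma_n(1-\ell\beta_n/4),\qquad B_{n+1}\le4C_1\Lambda\gamma_n(1-\gamma_n/4).$$

Since $\gamma_{n+1}\ge\gamma_n(1-a/n)$, both bounds pass from $n$ to $n+1$ for large $n$. Taking $\Lambda$ large enough to start the induction, we get $\|X_n\|_4=O(\sqrt{\gamma_n})$.

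*Second moments.* We now use $\rho_n\le X_n^2$, so that $\|\rho_n\|_2=O(\gamma_n)$. The exponents $a$, $2\kappa$ and $b-a/2$ exceed $1/2$; moreover $a/2>\kappa$ and $a>b/2$. By (14) and (17), there is $\epsilon\in(0,1/2)$ such that

$$\|T_n\|_2+\|e_n-y_n\|_2=O(n^{-1/2-\epsilon}),\qquad\|M_{n+1}\|_2=O(\beta_nn^{-\epsilon}),\qquad\|\eta_{n+1}\|_2=O(1).\tag{18}$$

Then (16) gives $\|y_{n+1}\|_2^2\le(1-\ell\beta_n)\|y_n\|_2^2+C\beta_n^2$. By Lemma 5 and (18), both $\|y_n\|_2$ and $\|e_n\|_2$ are $O(\sqrt{\beta_n})$.

*Averaging.* Rewrite (16) as

$$He_k+Q^T\eta_{k+1}=H(e_k-y_k)-T_k+\frac{M_{k+1}}{\beta_k}-\frac{y_{k+1}-y_k}{\beta_k},$$

and sum over $N\le k\le n$ on the event $\{\sigma=\infty\}$. By (18), the first two terms on the right contribute $O(n^{1/2-\epsilon})$ in $L^1$. The sum of the third coincides on this event with the martingale $\sum\mathbf 1_{\sigma>k}M_{k+1}/\beta_k$, whose $L^2$ norm is $O(n^{1/2-\epsilon})$. After summation by parts, the $L^1$ norm of the last sum is at most

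$$C+\frac{\|y_{n+1}\|_2}{\beta_n}+\sum_{k=N+1}^n\Big(\frac1{\beta_k}-\frac1{\beta_{k-1}}\Big)\|y_k\|_2=O(n^{b/2}).$$

All these contributions are $o(\sqrt n)$. Multiplying by $H^{-1}$ and using $H^{-1}Q^T=Q^{-1}$ completes the proof. $\square$
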